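\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\Pr{\mathbf P}
\def\Ex{\mathbf E}
\def\Q{\mathbf Q}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\one{\mathbf 1}
\def\ob{\mathcal O}
\def\calC{\mathcal C}
\def\emp{\mathcal E}
\def\eps{\varepsilon}
\def\rad{\varrho}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of localization in a single Euclidean ball for random walks among random obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each site of $\Z^d$, $d\ge2$, carries an obstacle with probability $1-p$, where $p$ is supercritical for site percolation. A simple random walk starts in the infinite obstacle-free cluster and is conditioned to avoid the obstacles for $n$ steps. Ding and Xu proved that, at any given time after an initial period of length $O(n(\log n)^{-2/d})$, the walk lies with high probability in one ball of volume $(1+o(1))d\log_{1/p}n$ determined by the environment. We give a short proof of this theorem. Uniqueness of the ball comes from the porosity of a level set of the travel cost, which replaces the renormalization, concentration and sub-additivity arguments of the original proof. The earlier theorem on poly-logarithmic localization is not used.
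\end{abstract}

\section{Introduction}

Let $d\ge2$. Each site of $\Z^d$ is independently \emph{open} with probability $p$ and carries an obstacle otherwise. Let $(S_t)_{t\ge0}$ be a discrete-time simple random walk from the origin, and let $\tau$ be the time of its first visit to an obstacle. We write $\P,\E$ for the environment and $\Pr,\Ex$ for the walk. With $\omega_d$ the volume of the unit ball, define $V$ and $\rad$ by
\[
V=\omega_d\rad^d=d\log_{1/p}n .
\]
The purpose of this paper is to give a simpler proof of the following theorem of Ding and Xu \cite{DX20}.

\begin{thm}\label{ballthm}
Fix $d\ge2$ and $p_c(\Z^d)<p<1$, and condition on the origin being in an infinite open cluster. There are a constant $C=C(d,p)$ and sites $x_n$, determined by the environment, such that $|x_n|\le Cn(\log n)^{-2/d}$ and the set $B_n$ of sites within Euclidean distance $\rad$ of $x_n$ satisfies
\[
\min_{C|x_n|\le t\le n}\Pr(S_t\in B_n\mid\tau>n)\to1\quad\text{in $\P$-probability}.
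\]
In particular $|B_n|=(1+o(1))d\log_{1/p}n$, and the convergence is uniform over $t\in[C^2n(\log n)^{-2/d},n]$.
\end{thm}

The last sentence is the statement of \cite[Theorem 1.1]{DX20} in its version of July 2018. The time window $[C|x_n|,n]$ is the one quoted in \cite[Section 1.1]{DFSX}. The same proof gives a one-city theorem for the whole path, which with an unspecified power of $\log n$ is also due to Ding and Xu.

\begin{thm}\label{onecity}
In the setting of Theorem~\ref{ballthm},
\[
\Pr\big(|S_t-x_n|\le C(\log n)^3\text{ for all }t\in[C|x_n|,n]\bigm|\tau>n\big)\to1\quad\text{in $\P$-probability}.
\]
\end{thm}

\subsection{Background and related results}

For Brownian motion among Poissonian obstacles, Sznitman found the quenched logarithmic asymptotics of the survival probability and proved localization in $n^{o(1)}$ islands of size $n^{o(1)}$; see \cite{Sz98}. Antal \cite{An95} obtained the asymptotics on the lattice. Ding and Xu first reduced the number and the size of the islands to powers of $\log n$ \cite{DX19}, and then built on that result to prove Theorem~\ref{ballthm} \cite{DX20}. Taking both papers as input, Ding, Fukushima, Sun and Xu \cite{DFSX} showed that the bulk of the ball contains no obstacle and identified the limiting law of the walk in it. We know of no earlier proof of Theorem~\ref{ballthm} other than the one in \cite{DX19,DX20}.

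The longest part of \cite{DX20} shows that two islands cannot contribute comparably to the survival probability. The cost of traveling to a site is approximated there by a deterministic convex function, with an error $O(n^{5/6})$. This requires a renormalization, a concentration inequality, approximate sub-additivity, and an adaptation of Alexander's method \cite{Al97}. We keep the idea of \cite{DX20} that the random position of an island breaks ties, but we do not approximate the travel cost at all.

\subsection{From one city to sharp localization}

\noindent{\bf One city.} We work with boxes of side about $n^{1/2}$, so that factors $e^{O(\sqrt n)}$ can be ignored. For each box we compare the weight of going there and staying with the weight of surviving while avoiding the box. For boxes with a large eigenvalue, these weights differ by a factor of at least $\exp(n^{3/5})$. It follows that the walk visits one particular box, and that it stays nearby afterwards.

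\smallskip
\noindent{\bf The ball.} Near that box the killed walk has a spectral gap, and its principal eigenfunction is concentrated on a ball. Both theorems then follow from an eigenfunction expansion.

Several tools are borrowed, and we prove them in the form we need. The identification of the ball follows \cite[Section 5]{DX20}: cells with few obstacles, an $\ell^1$ estimate, truncation of the eigenfunction, and the quantitative Faber--Krahn inequality. Comparing a path with one that settles in an island visited earlier is an idea from \cite{DX19}. Lemma~\ref{basic}(b) is the usual IMS localization (compare \cite{BK01}), and the spectral gap comes from the classical Hong--Krahn--Szeg\H o argument.

\subsection{Two new proof ingredients}

\noindent{\bf Porosity of a level set.} Moving a distance $r$ back along a good route to a site lowers the travel cost by at least $cr$. The cost is also Lipschitz on large scales. So near each point of a level set there is a hole of radius $c'r$, and this holds on order $\log n$ scales $r$. The level set therefore has density at most $n^{-c}$, and the $n^{o(1)}$ relevant islands miss it. That porous sets are small is a standard fact \cite{Sh11}, and similar reasoning bounds the volume of spheres in doubling geodesic spaces \cite{Te07}. Its use for a one-city theorem appears to be new.

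\smallskip
\noindent{\bf Time versus range.} Let $T$ be the time needed to reach the box, $v$ its center, and $N$ the number of sites visited on the way. Under a suitably tilted law, Jensen's inequality bounds the mean of $N$ by $C|v|$ plus a small multiple of the mean of $T$. A Green's function identity bounds the mean of $T$ by a constant times the mean of $N$. Together they bound the travel time by $C|v|$. This replaces the loop-erasure analysis of \cite{DX19}. The second inequality uses an elementary lattice animal bound; such bounds were applied to crossing times in \cite{Sz95}.

\subsection{Organization}
Section~\ref{sec:prelim} collects estimates on eigenvalues and on the environment. Section~\ref{sec:city} proves a coarse one-city theorem assuming Proposition~\ref{noties}, which is proved in Section~\ref{sec:ties}. Section~\ref{sec:ball} identifies the ball, and Section~\ref{sec:loc} deduces the two theorems.

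\subsection{Notation convention}
For a site $x$, $|x|$ is the $\ell^\infty$-norm, and distances refer to this norm unless stated otherwise. We write $K_r(x)=\{y\in\Z^d:|y-x|\le r\}$, and $B_r(x)$ for the discrete Euclidean ball. For a set, $|\cdot|$ is cardinality or Lebesgue measure. The set of obstacles is $\ob$ and the infinite open cluster is $\calC$. A set is \emph{vacant} if it contains no obstacle. We write $\xi_A$ for the exit time from $A$, $\tau_x$ for the hitting time of $x$, and $S_I=\{S_t:t\in I\}$. Under $\Pr^x$ the walk starts from $x$. Put $Z=\Pr(\tau>n)$ and $\Q=\Pr(\,\cdot\mid\tau>n)$.

For finite $A\subset\Z^d$, let $P_A$ be the transition matrix restricted to $A$ and $\lambda_A$ its largest eigenvalue, with $\lambda_\varnothing=0$. Thus $1-\lambda_A$ is the minimum of $\frac1{2d}\|\nabla f\|_2^2/\|f\|_2^2$ over $f$ supported in $A$, where $\|\nabla f\|_2^2$ is the sum of squared increments over edges. A \emph{ground state} of $A$ is an eigenfunction $\phi\ge0$ for $\lambda_A$ with $\|\phi\|_2=1$, extended by zero. A \emph{peak} of $A$ is a site where a ground state is maximal. For open $\Omega\subset\R^d$, $\mu_\Omega$ is the first Dirichlet eigenvalue of $-\frac1{2d}\Delta$, and $\mu$ is its value for the unit ball. We fix
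\begin{gather*}
R=\lceil(\log n)^3\rceil,\quad L=\lceil n^{1/2}\rceil,\quad M=\lceil n^{3/5}\rceil,\quad\Lambda=K_{2n}(0),\quad\eps=\rad^{-1/8},\quad\delta=\tfrac1{100d},\\
\lambda_*=1-(1+\sqrt\eps)\mu\rad^{-2},\qquad\lambda_-=1-(1+\delta/d)\mu\rad^{-2}.
\end{gather*}
Throughout, $n$ is large. Positive constants depend only on $(d,p)$; those without a subscript may change from line to line. All $o(\cdot)$ bounds are deterministic. Note that $\lambda_-/\lambda_*\le e^{-c\rad^{-2}}$.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Quoted results.} Besides textbook inequalities, we use the following four facts.
\begin{itemize}
\item[(I)] (\cite{KZ90,GM90}) The open cluster of the origin has exactly $m$ sites with probability at most $\exp(-cm^{(d-1)/d})$.
\item[(II)] (\cite{AP96}; in this form and for site percolation, \cite[Theorem 1.3 and Section 2.1]{DRS14}) With probability at least $1-C\exp(-c(\log r)^{1+c})$, any two sites of $\calC\cap K_r(0)$ are joined by an open path of length at most $C_0r$.
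\item[(III)] (\cite[Main Theorem]{BDV15}) For every nonempty bounded open $\Omega\subset\R^d$ there is a ball $\mathbf B$ with $|\mathbf B|=|\Omega|$ and
$|\Omega|^{2/d}\mu_\Omega-\omega_d^{2/d}\mu\ge c\,(|\Omega\triangle\mathbf B|/|\Omega|)^2$.
\item[(IV)] (\cite[Chapters 2 and 4]{LL10}) We have $\Pr^x(S_k=y)\le Ck^{-d/2}$. For large $\ell$ and $|x-y|\le\ell$, we have $\Pr^x(S_{\ell^2}=y)+\Pr^x(S_{\ell^2+1}=y)\ge c\ell^{-d}$. Under $\Pr^x$, the mean number of visits to $x$ before $\tau_y$ is at most $C\log(1+|x-y|)$.
\end{itemize}

\noindent{\bf Eigenvalues.} The first lemma does not involve the environment.

\begin{lemma}\label{basic}
Let $A$ be a nonempty finite set with ground state $\phi$, and let $r$ be large.
\begin{itemize}
\item[(a)] For all $x$ and $t$, $\ \lambda_A^t\,\phi(x)/\|\phi\|_\infty\le\Pr^x(\xi_A>t)\le|A|^{1/2}\lambda_A^t$.
\item[(b)] There is $x\in A$ with $\lambda_{A\cap K_r(x)}\ge\lambda_A-Cr^{-2}$.
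\item[(c)] $1-\lambda_{B_r(0)}\le(1+C/r)\mu r^{-2}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The probability equals $(P_A^t\one_A)(x)$. Use $\one_A\ge\phi/\|\phi\|_\infty$ and $\|P_A^t\one_A\|_2\le\lambda_A^t|A|^{1/2}$.

(b) Let $\chi(y)$ be proportional to $(r/2-|y|)_+$ with $\|\chi\|_2=1$, and put $\phi_z=\chi(\cdot-z)\phi$. For a unit lattice vector $e$, the number $a=\langle\chi,\chi(\cdot+e)\rangle=1-\frac12\|\chi-\chi(\cdot+e)\|_2^2$ is independent of $e$ and at least $1-Cr^{-2}$. Since $\sum_z\|\phi_z\|_2^2=1$ and $\sum_z\langle\phi_z,P_A\phi_z\rangle=a\lambda_A$, some $\phi_z\ne0$ has Rayleigh quotient at least $a\lambda_A$. Take $x$ in its support.

(c) Let $w$ be the normalized first eigenfunction of the ball of radius $r-\sqrt d$ in $\R^d$, extended by zero, and let $f(x)$ be its mean over $x+[0,1)^d$. Then $f$ is supported in $B_r(0)$. Jensen's inequality gives $\|\nabla f\|_2\le\|\nabla w\|_2$, and Poincar\'e's inequality on unit cubes gives $\|f\|_2\ge1-C/r$.
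\end{proof}

\noindent{\bf Sparse cells.} Tile $\Z^d$ by cubes of side $\ell=\lceil\rad^{1/2}\rceil$, called cells, and put $\eta=\rad^{-1/2}=\eps^4$. A cell is \emph{sparse} if it contains at most $\eta\ell^d$ obstacles. Let $\emp$ be the union of the sparse cells. A site $x$ is \emph{deep} if $|\emp\cap K_R(x)|\ge(1-\delta)V$.

By the exponential Markov inequality, a cell is sparse with probability at most $(\eta^{-\eta}(p+\eta))^{\ell^d}$. Since $\ell^d\ge\rad$ and $\log R\le C\log\rad$, this is at most $R^{-d-1}p^{\ell^d(1-\rad^{-1/3})}$. If $|\emp\cap A|\ge aV$, then at least $aV/\ell^d$ of the at most $|A|$ cells meeting $A$ are sparse. As $p^V=n^{-d}$, a union bound gives, for $a>0$ and deterministic $A$ with $|A|\le R^{d+1}$,
\begin{equation}\label{eq:sparse}
\P(|\emp\cap A|\ge aV)\le n^{-ad(1-\rad^{-1/3})}.
\end{equation}

\begin{lemma}\label{ground}
Let $A$ be a finite vacant set with ground state $\phi$, and suppose $1-\lambda_A\le\beta\mu\rad^{-2}$ with $\beta\in[1,2]$.
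\begin{itemize}
\item[(a)] We have $\|\phi\|_\infty\le CV^{-1/2}$ and $\|\phi\one_{\emp^c}\|_1\le C\eps^4\|\phi\|_1$.
\item[(b)] Let $E\subset\Z^d$ satisfy $|E|\le2V$ and $\|\phi\one_{E^c}\|_1\le C\eps^4\|\phi\|_1$, and put $\bar E=E+[0,1)^d$. Then there is a bounded open $\Omega\subset\R^d$ with
\[
|\Omega\setminus\bar E|\le C\eps V,\qquad\mu_\Omega\le(1+C\eps)\beta\mu\rad^{-2},\qquad|\Omega|\ge(\beta^{-d/2}-C\eps)V.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) Write $\phi=\lambda_A^{-k}P_A^k\phi$ with $k=\lceil\rad^2\rceil$. Cauchy--Schwarz and (IV) give $\|\phi\|_\infty\le Ck^{-d/4}$. Now take $k=\ell^2+1$. For $x\notin\emp$, summing the lower bound in (IV) over the obstacles in the cell of $x$ gives $\Pr^x(\xi_A\le k)\ge c\eta$. Hence
\[
c\eta\|\phi\one_{\emp^c}\|_1\le\sum_x\phi(x)\Pr^x(\xi_A\le k)=(1-\lambda_A^k)\|\phi\|_1\le C\rad^{-1}\|\phi\|_1 .
\]

(b) We have $\|\phi\|_1\le2\|\phi\one_E\|_1\le CV^{1/2}$, so $\|\phi\one_{E^c}\|_2^2\le C\eps^4$ by (a). Let $u$ be the multilinear interpolation of $\phi$. On each unit cube, $\partial_iu$ is a convex combination of the increments of $\phi$ along the $2^{d-1}$ edges in direction $i$, and each weight has integral $2^{1-d}$. Thus $\|\nabla u\|_2\le\|\nabla\phi\|_2$. Also $\|u-\phi(\lfloor\cdot\rfloor)\|_2\le C\|\nabla\phi\|_2\le C/\rad$. Therefore $\|u\|_2\ge1-C/\rad$ and $\int_{\bar E^c}u^2\le C\eps^4$.

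Put $a=\eps V^{-1/2}$, $\Omega=\{u>a\}$ and $g=(u-a)_+$. Then $|\Omega\setminus\bar E|\le C\eps^4a^{-2}=C\eps^2V$. Moreover $\|u-g\|_2^2\le a^2|E|+C\eps^4\le C\eps^2$, so $\|g\|_2\ge1-C\eps$. Since $\|\nabla g\|_2\le\|\nabla\phi\|_2$, the test function $g$ gives the bound on $\mu_\Omega$. The bound on $|\Omega|$ follows from (III).
\end{proof}

\begin{cor}\label{deep}
If $A$ is a finite vacant set and $1-\lambda_A\le\beta\mu\rad^{-2}$ with $\beta\in[1,\frac32]$, then
\[
|\emp\cap A\cap K_R(x)|\ge(\beta^{-d/2}-C\eps)V\quad\text{for some }x\in A.
\]
If $\lambda_A\ge\lambda_-$, this holds with $(1-\delta)V$ on the right, so $A$ contains a deep site.
\end{cor}
\begin{proof}
Take $x$ from Lemma~\ref{basic}(b) with $r=R$, and let $E=\emp\cap A\cap K_R(x)$. We may assume $|E|\le2V$. Apply Lemma~\ref{ground} to $A\cap K_R(x)$, with $\beta+\eps$ in place of $\beta$. For the last claim, note that $(1+\delta/d)^{-d/2}\ge1-\delta/2$.
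\end{proof}

\noindent{\bf Typical environments.} We now list the properties of the environment that will be used.

\begin{lemma}\label{typical}
With $\P$-probability at least $1-n^{-1/50}$, the following hold for all $x,y\in\Lambda$.
\begin{itemize}
\item[(P1)] If an open path joins $x$ to a site at distance $R$ from $x$, then $x\in\calC$.
\item[(P2)] If $x,y\in\calC$, they are joined by an open path of length at most $C_0\max(|x-y|,L)$.
\item[(P3)] $\Ex^x\big[p^{-|S_{[0,\tau)}|/2}\big]\le n^{2d}$.
\item[(P4)] $\Lambda$ contains at most $n^{1/20}$ deep sites.
\end{itemize}
With $\P$-probability tending to one, the following also hold for all $x,y\in\Lambda$.
\begin{itemize}
\item[(P5)] $|\emp\cap K_{3R}(x)|\le(1+\eps)V$.
\item[(P6)] If $|x-y|\le n^{3/4}$, then $|\emp\cap(K_R(x)\cup K_R(y))|<2(1-\delta)V$.
\item[(P7)] There is $z\in\calC$ with $|z|\le n\rad^{-3}$ such that $B_{(1-\eps)\rad}(z)$ is vacant.
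\item[(P8)] Every finite connected $A\ni0$ with $|A|\ge L$ satisfies $\sum_{z\in A}\log(1+\dist(z,\ob))\le C|A|$.
\end{itemize}
\end{lemma}
\begin{proof}
Union bounds give (P1) from (I), (P2) from (II), and (P5) and (P6) from \eqref{eq:sparse}. Under $\P\otimes\Pr^x$, the event $|S_{[0,\tau)}|\ge k$ has probability $p^k$. So the expectation in (P3) has bounded $\P$-mean, and Markov's inequality gives (P3). By \eqref{eq:sparse}, the mean number of deep sites in $\Lambda$ is at most $n^{1/100+o(1)}$, which gives (P4).

For (P7), consider the event that $B_{(1-\eps)\rad}(z)$ is vacant and an open path joins $z$ to a site at distance $R$. It depends only on $K_R(z)$. The ball has at most $(1-\eps)V$ sites, so by Harris' inequality the event has probability at least $cn^{-d(1-\eps)}$. There are $n^d(\log n)^{-C}$ disjoint boxes $K_R(z)$ with $|z|\le n\rad^{-3}$, and $n^\eps$ exceeds every power of $\log n$. So with probability tending to one the event occurs for some such $z$, and $z\in\calC$ by (P1).

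For (P8), fix $m\ge L$ and a power of two $r\le\sqrt m$, and tile $\Z^d$ by cubes of side $r$. A connected set $A\ni0$ of size $m$ is the range of a path from $0$ with at most $2m$ steps. Record the cube containing this path every $r$ steps. There are at most $3^d$ choices each time, and every cube meeting $A$ equals or touches a recorded cube. Hence there are at most $e^{Cm/r}$ families of cubes that all meet one such $A$. A family of total volume $w$ is vacant with probability $p^w$. So, except with probability $e^{-m/r}\le e^{-\sqrt m}$, for each such $A$ the vacant cubes meeting $A$ have total volume at most $Cm/r$. These exceptional probabilities sum to $o(1)$ over $m$ and $r$. For the largest $r$ we have $Cm/r<r^d$, so no vacant cube meets $A$. It follows that $|\{z\in A:\dist(z,\ob)\ge r\}|\le Cm/r$ for every power of two $r$. Summing over $r$ gives (P8).
\end{proof}

Assume (P2), and let $r\ge L$, $x\in\calC\cap\Lambda$ and $\varnothing\ne A\subset\calC\cap\Lambda\cap K_r(x)$. The walk can follow a short open path to a peak of $A$ and then remain in $A$. By Lemma~\ref{basic}(a),
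\begin{equation}\label{eq:gostay}
\Pr^x(\tau>t)\ge e^{-Cr}\lambda_A^t\qquad\text{for all }t\ge0 .
\end{equation}
If also $0\in\calC$ and (P7) holds, take $A$ to be the ball in (P7). Lemma~\ref{basic}(c) gives
\begin{equation}\label{eq:Z}
Z\ge e^{-Cn\rad^{-3}}\big(1-(1+C\eps)\mu\rad^{-2}\big)^n\ge n^d\lambda_*^n .
\end{equation}

The next lemma says that crossing a region without deep sites is exponentially costly, even when each step earns a factor $\lambda_*^{-1}$.

\begin{lemma}\label{decay}
Assume (P3). If $x\in\Lambda$, $r\ge R$ and $K_r(x)$ contains no deep site, then $\xi=\xi_{K_r(x)}$ satisfies $\Ex^x[\lambda_*^{-\xi};\xi<\tau]\le e^{-c_1r}$.
\end{lemma}
\begin{proof}
By (P3), $\Pr^x(\xi<\tau)\le n^{2d}p^{r/2}$. By Corollary~\ref{deep} and Lemma~\ref{basic}(a),
\begin{equation}\label{eq:nodeep}
\Pr^x(\xi\wedge\tau>t)\le Cr^{d/2}\lambda_-^t .
\end{equation}
Let $s=cr\rad^2$, with $c$ so small that $\lambda_*^{-s}\le p^{-r/4}$. Splitting according to whether $\xi\le s$, we bound the expectation by
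\[
n^{2d}p^{r/4}+Cr^{d/2}\sum_{t>s}(\lambda_-/\lambda_*)^t\le n^{2d}p^{r/4}+Cr^{d/2}\rad^2e^{-cr}\le e^{-c_1r}.\qedhere
\]
\end{proof}

\section{One city theorem}\label{sec:city}

\subsection{Overview}

Let $\Gamma=L\Z^d\cap K_n(0)$. For $v\in\Gamma$, let $A_v$ be the set of $x\in K_{2L}(v)$ that are joined by an open path to a site at distance $R$ from $x$, and put $\lambda(v)=\lambda_{A_v}$. Under (P1) we have $A_v=\calC\cap K_{2L}(v)$. Let $T_v$ be the hitting time of $K_{3L}(v)$.

\begin{defn}
For $v\in\Gamma$ and $\lambda\in[\lambda_*,1]$, put
\[
H_v(\lambda)=\Ex[\lambda^{n-T_v};\,T_v\le n,\ T_v<\tau],\qquad Z_v=\Pr(\tau>n,\ T_v>n).
\]
We say that $v$ is \emph{$\lambda$-tied} if $|v|>4L$, $H_v(\lambda)>0$ and $e^{-M}Z_v\le H_v(\lambda)\le e^MZ_v$.
\end{defn}

Thus $H_v(\lambda)$ is the weight of reaching the box and then surviving at rate $\lambda$, while $Z_v$ is the weight of avoiding the box. The main estimate is that these are never comparable for a relevant box.

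\begin{proposition}\label{noties}
With $\P$-probability tending to one, every $v\in\Gamma$ with $\lambda(v)\ge\lambda_*$ satisfies $|v|\ge n^{19/20}$ and is not $\lambda(v)$-tied.
\end{proposition}

Call an environment \emph{good} if $0\in\calC$, (P1)--(P8) hold, and the conclusion of Proposition~\ref{noties} holds. Given $0\in\calC$, the environment is good with probability tending to one. Except in Section~\ref{sec:ties}, we work from now on in a fixed good environment. In this section we prove the following coarse one-city theorem.

\begin{proposition}\label{coarse}
There is $v\in\Gamma$ with $\lambda(v)\ge\lambda_*$ and $n^{19/20}\le|v|\le Cn\rad^{-2}$ such that, with $U=\calC\cap K_{3M}(v)$,
\[
\Q\big(T_v\le C_1|v|,\ S_{[T_v,n]}\subset U\big)=1-o(1).
\]
\end{proposition}

\subsection{Choice of the city}

We first discard sites that the conditioned walk hardly uses. Let $D\subset\calC\cap K_n(0)$ maximize $\Q(\xi_D>n)-n^{-2d}|D|$. Comparing $D$ with $\calC\cap K_n(0)$ and with $D\setminus\{x\}$ gives
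\begin{equation}\label{eq:D}
\Q(\xi_D>n)\ge1-Cn^{-d},\qquad\Q(\tau_x\le n<\xi_D)\ge n^{-2d}\quad\text{for all }x\in D.
\end{equation}
By Lemma~\ref{basic}(b) there is $x\in D$ with $\lambda_{D\cap K_L(x)}\ge\lambda_D-C/n$. Fix $v\in\Gamma$ with $|v-x|\le L$. For the rest of this section write $\lambda=\lambda(v)$ and $T=T_v$. Then $\lambda\ge\lambda_D-C/n$.

By \eqref{eq:Z}, \eqref{eq:D} and Lemma~\ref{basic}(a), we have $\lambda_D^n\ge cn^{d/2}\lambda_*^n$. Hence $\lambda\ge\lambda_*$, so $|v|\ge n^{19/20}$ and $v$ is not $\lambda$-tied. Lemma~\ref{basic}(a) also gives
\begin{equation}\label{eq:upper}
\Pr^y(\xi_D>k)\le n^C\lambda^k\qquad\text{for all $y$ and all }k\le n.
\end{equation}
Put $H=H_v(\lambda)$. Since $x\in K_{3L}(v)$, the Markov property at $T$, with \eqref{eq:D} and \eqref{eq:upper}, gives $n^{-2d}Z\le\Pr(T\le n<\xi_D)\le n^CH$. The Markov property at $T$, with \eqref{eq:gostay} for $A=A_v$, gives
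\begin{equation}\label{eq:H}
H\le e^{CL}Z .
\end{equation}
Now $H\ge n^{-C}Z\ge e^{-M}Z_v$ and $H>0$. As $v$ is not tied, we must have $H>e^MZ_v$. By \eqref{eq:H},
\begin{equation}\label{eq:dominant}
Z_v\le e^{-M/2}Z .
\end{equation}
So the conditioned walk visits $K_{3L}(v)$ with probability $1-o(1)$. Finally, \eqref{eq:Z} and (P3) give $\lambda_*^n\le Z-Z_v\le\Pr(T<\tau)\le n^{2d}p^{(|v|-3L)/2}$, and thus $|v|\le Cn\rad^{-2}$.

\subsection{Travel time}

Define
\[
D'=\{y:\Q(\tau_y<T\le n<\xi_D)\ge n^{-2d}\},\qquad\mathcal A=\{T<\tau,\ S_{[0,T)}\subset D'\},\qquad\theta=\frac{M}{5n}.
\]
By \eqref{eq:D}, \eqref{eq:dominant} and a union bound over $y\in K_n(0)\setminus D'$,
\begin{equation}\label{eq:A}
\Q(\mathcal A,\ T\le n<\xi_D)=1-o(1).
\end{equation}
Note that $0\in D'\subset D\setminus K_{3L}(v)$. We first show that no place visited on the way is nearly as good as the destination.

\begin{lemma}\label{way}
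$\lambda_{D'}\le\lambda e^{-2\theta}$.
\end{lemma}
\begin{proof}
Suppose not, and let $y$ be a peak of $D'$. A path that reaches $y$ before $T\wedge\tau$ and then stays in $D'$ until time $n$ contributes to $Z_v$. By Lemma~\ref{basic}(a), \eqref{eq:upper} and the definition of $D'$,
\[
Z_v\ge e^{-2\theta n}\,\Ex[\lambda^{n-\tau_y};\,\tau_y\le n,\ \tau_y<T\wedge\tau]\ge e^{-2\theta n}n^{-C}\,\Pr(\tau_y<T\le n<\xi_D)\ge e^{-2M/5}n^{-C}Z .
\]
This contradicts \eqref{eq:dominant}.
\end{proof}

\begin{lemma}\label{time}
$\Q(T>C_1|v|)=o(1)$.
\end{lemma}
\begin{proof}
Put $\hat\lambda=\lambda e^{-\theta}$ and $J=\Ex[\hat\lambda^{-T};\mathcal A]$. By \eqref{eq:A} and \eqref{eq:upper}, $Z\le n^C\lambda^nJ$. By \eqref{eq:gostay}, $Z\ge e^{-C|v|}\lambda^n$. Hence $J\ge e^{-C|v|}$. Let $\widehat\Pr$ be the law with density $J^{-1}\hat\lambda^{-T}\one_{\mathcal A}$ with respect to $\Pr$. Both $J$ and $\widehat\Ex T$ are finite, because $\lambda_{D'}<\hat\lambda$. Let $N=|S_{[0,T)}|$.

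\smallskip\noindent{\bf Step 1: range in terms of time.} By (P3),
\[
\widehat\Ex\big[p^{-N/2}\hat\lambda^T\big]=J^{-1}\Ex[p^{-N/2};\mathcal A]\le e^{C|v|}.
\]
Since $\log(1/\hat\lambda)\le C\rad^{-2}$, Jensen's inequality gives
\begin{equation}\label{eq:range}
\widehat\Ex N\le C\rad^{-2}\,\widehat\Ex T+C|v| .
\end{equation}

\noindent{\bf Step 2: time in terms of range.} For $y\in D'$ put $G(y)=\sum_{t\ge0}\hat\lambda^{-t}P_{D'}^t(y,y)$ and $h(y)=\Ex^y[\hat\lambda^{-T};\mathcal A]$. Decomposing at the first visit to $y$, we see that the $\widehat\Pr$-mean number of visits to $y$ before $T$ is
\[
J^{-1}\sum_{t\ge0}\hat\lambda^{-t}P^t_{D'}(0,y)\,h(y)=J^{-1}\Ex[\hat\lambda^{-\tau_y};\tau_y<\xi_{D'}]\,G(y)h(y)=G(y)\,\widehat\Pr(\tau_y<T).
\]
Hence $\widehat\Ex T=\widehat\Ex\sum_{y\in S_{[0,T)}}G(y)$.

Let $\alpha_j$ be the eigenvalues of $P_{D'}$, with orthonormal eigenfunctions $\psi_j$. Then $G(y)=\sum_j\psi_j(y)^2/(1-\alpha_j/\hat\lambda)$. If $\alpha_j<\lambda_-$, then $1-\alpha_j/\hat\lambda\ge c(1-\alpha_j)$, because $1-\hat\lambda\le(1+o(1))\mu\rad^{-2}$. For all $j$, Lemma~\ref{way} gives $1-\alpha_j/\hat\lambda\ge\theta/2$. The sum $\sum_j\psi_j(y)^2/(1-\alpha_j)$ is the $\Pr^y$-mean number of visits to $y$ before leaving $D'$. So by (IV),
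\[
G(y)\le C\log(1+\dist(y,\ob))+\frac2\theta\sum_{j:\,\alpha_j\ge\lambda_-}\psi_j(y)^2 .
\]
Removing the deep sites from $D'$ leaves a set whose largest eigenvalue is below $\lambda_-$, by Corollary~\ref{deep}. By (P4) and Cauchy's interlacing theorem, at most $n^{1/20}$ of the $\alpha_j$ are at least $\lambda_-$. The set $S_{[0,T)}$ is connected, contains $0$ and has at least $L$ sites. Summing over it and using (P8), we get
\begin{equation}\label{eq:time}
\widehat\Ex T\le C\,\widehat\Ex N+2n^{1/20}/\theta\le C\,\widehat\Ex N+|v| .
\end{equation}

\noindent{\bf Step 3: removing the tilt.} Since $\rad\to\infty$, \eqref{eq:range} and \eqref{eq:time} give $\widehat\Ex T\le C_1|v|/4$ for a constant $C_1$. Let $s=C_1|v|/2$, so that $s\le n$ and $\widehat\Pr(T\le s)\ge\frac12$. Then
\[
J\le2\,\Ex[\hat\lambda^{-T};\mathcal A,\ T\le s]\le2e^{\theta s}\lambda^{-n}H .
\]
By \eqref{eq:upper} and \eqref{eq:H},
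\[
\Pr(\mathcal A,\ 2s<T\le n<\xi_D)\le n^C\lambda^n\,\Ex[\lambda^{-T};\mathcal A,\ T>2s]\le n^C\lambda^ne^{-2\theta s}J\le e^{CL-\theta s}Z .
\]
This is $o(Z)$, since $\theta s\ge cn^{11/20}$. The lemma now follows from \eqref{eq:A}.
\end{proof}

\subsection{Proof of Proposition \ref{coarse}}

It remains to show that the walk stays in $U$ after time $T$. By Corollary~\ref{deep}, there is a deep site $x_*\in A_v\subset K_{2L}(v)$. By (P6),
\begin{equation}\label{eq:alone}
\text{every deep site of $K_{4M}(v)$ lies in $K_{2R}(x_*)$}.
\end{equation}
Let $\sigma$ be the first time after $T$ at which the walk is at distance $2M$ from $v$, and let $\sigma'$ be the subsequent exit time from $K_M(S_\sigma)$. This box contains no deep site. A surviving walk that leaves $U$ during $[T,n]$ has $\sigma'\le n$. Using \eqref{eq:upper} at time $\sigma'$ and Lemma~\ref{decay} at time $\sigma$, we get
\[
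\Pr(\sigma'\le n<\xi_D)\le n^Ce^{-c_1M}\,\Ex[\lambda^{n-\sigma};\,\sigma\le n,\ \sigma<\xi_D]\le n^Ce^{-c_1M}H .
\]
For the last step, sum over the values of $\sigma-T$ and use \eqref{eq:upper} at time $T$. By \eqref{eq:H}, the right side is $o(Z)$. Together with \eqref{eq:D} and Lemma~\ref{time}, this proves the proposition.\qed

\section{Porosity and absence of ties}\label{sec:ties}

This section proves Proposition~\ref{noties}. We first fix $\lambda$ and count the tied sites in a given environment. Independence then lets us replace $\lambda$ by $\lambda(v)$.

\begin{lemma}\label{few}
Assume (P1)--(P4). For each $\lambda\in[\lambda_*,1]$, at most $n^{-c}(n/L)^d$ sites of $\Gamma$ are $\lambda$-tied.
\end{lemma}

If $0\notin\calC$, then (P1) gives $H_v(\lambda)=0$ whenever $|v|>4L$, so there are no ties. In the next two subsections we therefore assume (P1)--(P4) and $0\in\calC$, and we fix $\lambda\in[\lambda_*,1]$.

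\subsection{From ties to a level set}

Let $q_t(x,y)=\Pr^x(S_t=y,\tau>t)$, which is symmetric in $x$ and $y$. Define
\[
F(x)=\sup_{t\ge0}\lambda^{(n-t)_+}q_t(0,x),\qquad\Sigma=\{x:e^{-2M}Z\le F(x)\le e^{2M}Z\}.
\]
We think of $-\log F$ as the travel cost. Note that $F$ vanishes outside $\calC$.

\begin{lemma}\label{level}
For all but at most $Cn/L$ of the $\lambda$-tied sites $v$, the box $K_{3L}(v)$ meets $\Sigma$.
\end{lemma}
\begin{proof}
A path of length $n$ meets at most $Cn/L$ of the boxes $K_{3L}(v)$, so $\sum_v(Z-Z_v)\le CZn/L$. Hence $Z/2\le Z_v\le Z$ for all but $Cn/L$ sites $v$. It therefore suffices to prove
\begin{equation}\label{eq:FH}
n^{-C}H_v(\lambda)\le\max_{K_{3L}(v)}F\le n^C\big(H_v(\lambda)+Z\big).
\end{equation}
The first inequality follows by summing over the values of $T_v$ and $S_{T_v}$.

For the second, let $W$ be the set of sites $y$ with $\Pr^y(\tau>k)\ge\lambda^k$ for all $k\ge0$. Let $A$ be the set of open sites of $K_n(0)\setminus W$. Then $\lambda_A<\lambda$, since otherwise a peak of $A$ would belong to $W$. Fix $x\in K_{3L}(v)$. For $t>n$ we have $q_t(0,x)\le Z$. For $t\le n$, take a path counted in $q_t(0,x)$. Let $s$ be its last visit to $W$ during $[T_v,t]$, or $s=T_v$ if there is none. During $(s,t]$ the path stays in $A$. By Lemma~\ref{basic}(a),
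\[
\lambda^{n-t}q_t(0,x)\le n^C\sum_{s\le t}\lambda^{n-s}\big[\Pr(T_v=s<\tau)+\Pr(S_s\in W,\ \tau>s)\big].
\]
The first terms sum to at most $H_v(\lambda)$. By the definition of $W$, $\lambda^{n-s}\Pr(S_s\in W,\tau>s)\le Z$ for each $s$. This proves \eqref{eq:FH}.
\end{proof}

\subsection{The level set is porous}

\begin{lemma}\label{hole}
Let $x\in\Sigma$, and let $r\ge n^{0.64}$ be an integer with $K_{3r}(x)\subset\Lambda$. Suppose that $K_r(x)$ contains neither the origin nor a deep site. Then there is $y$ with $|y-x|=r+1$ such that $K_{c_2r}(y)\cap\Sigma=\varnothing$, where $c_2\in(0,1)$ is a constant.
\end{lemma}
\begin{proof}
Let $\xi=\xi_{K_r(x)}$. Reversing time, we have $q_t(0,x)=\Ex^x[q_{t-\xi}(0,S_\xi);\,\xi\le t,\ \xi<\tau]$. Since $\lambda^{(n-t)_+}\le\lambda_*^{-\xi}\lambda^{(n-t+\xi)_+}$, it follows that
\[
F(x)\le\Ex^x[\lambda_*^{-\xi}F(S_\xi);\,\xi<\tau].
\]
By Lemma~\ref{decay}, some $y$ with $|y-x|=r+1$ has $F(y)\ge e^{c_1r}F(x)$. In particular $y\in\calC$.

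If an open path of length $k$ joins $y$ to $z$, then $q_{t+k}(0,z)\ge(2d)^{-k}q_t(0,y)$ for all $t$, so $F(z)\ge(2d)^{-k}F(y)$. Choose $c_2\in(0,1)$ with $c_2C_0\log(2d)\le c_1/2$. By (P2), every $z\in\calC\cap K_{c_2r}(y)$ satisfies
\[
F(z)\ge e^{c_1r/2}F(x)\ge e^{c_1r/2-2M}Z>e^{2M}Z .
\]
At the other sites of $K_{c_2r}(y)$ we have $F=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{few}]
Fix an integer $b\ge20/c_2$. The cubes of generation $j$ are the sets $b^jz+\{0,\dots,b^j-1\}^d$ with $z\in\Z^d$. Each splits into $b^d$ children of generation $j-1$. Let $j_0$ and $j_1$ be the least and the greatest $j$ with $n^{0.65}\le b^j\le n^{0.7}$, so that $j_1-j_0\ge c\log n$. We consider only the cubes of generation $j_1$ that meet $K_{n+3L}(0)$, and their descendants. Call a cube \emph{clean} if it contains neither the origin nor a deep site.

Every clean cube of generation $j\in(j_0,j_1]$ has a child that misses $\Sigma$. To see this, let $r=\lfloor b^j/10\rfloor$, and let $x_0$ be a site nearest to the center of the cube. Either $K_r(x_0)$ misses $\Sigma$, or Lemma~\ref{hole} applies to a site of $\Sigma\cap K_r(x_0)$. In both cases the cube contains a box of radius $c_2r\ge b^{j-1}$ that misses $\Sigma$, and this box contains a child.

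By induction, in a clean cube of generation $j_1$, the fraction of cubes of generation $j_0$ that meet $\Sigma$ is at most $(1-b^{-d})^{j_1-j_0}\le n^{-c}$. By (P4), the cubes of generation $j_1$ that are not clean have total volume at most $(n^{1/20}+1)n^{0.7d}\le n^{d-1/2}$. So the cubes of generation $j_0$ that meet $\Sigma$ have total volume at most $n^{d-c}$. Each of them meets at most $C(b^{j_0}/L)^d$ of the boxes $K_{3L}(v)$. Hence at most $Cn^{-c}(n/L)^d$ of these boxes meet $\Sigma$. Since $d\ge2$, Lemma~\ref{level} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{noties}}

The variables $\lambda(v)$ have a common, finitely supported law $\nu$. By Corollary~\ref{deep} and \eqref{eq:sparse},
\[
\nu([\lambda_*,1])\le L^dn^{-d+o(1)}.
\]
By a union bound, with probability tending to one no $v$ with $|v|<n^{19/20}$ has $\lambda(v)\ge\lambda_*$.

The variable $\lambda(v)$ depends only on the environment in $K_{2L+R}(v)$. For fixed $\lambda$, the event that $v$ is $\lambda$-tied depends only on the environment outside $K_{3L-1}(v)$. They are therefore independent. By Lemmas~\ref{few} and~\ref{typical},
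\begin{align*}
\sum_{v\in\Gamma}\P\big(\lambda(v)\ge\lambda_*,\ v\text{ is $\lambda(v)$-tied}\big)
&=\int_{[\lambda_*,1]}\E\big|\{v\in\Gamma:v\text{ is $\lambda$-tied}\}\big|\,\nu(d\lambda)\\
&\le L^dn^{-d+o(1)}\cdot C(n^{-c}+n^{-1/50})(n/L)^d\to0 .
\end{align*}
This proves the proposition.\qed

\section{Asymptotic ball}\label{sec:ball}

We return to a good environment, with $v$, $U$ and $x_*$ as in Section~\ref{sec:city}. Let $\phi$ be a ground state of $U$. Since $A_v\subset U$, we have $\lambda_U\ge\lambda_*$.

\begin{lemma}\label{shape}
The following hold.
\begin{itemize}
\item[(a)] $\phi\le e^{-c_1R}$ outside $K_{3R}(x_*)$, and $\phi\ge e^{-CL}$ on $\calC\cap K_{3L}(v)$.
\item[(b)] There is $x_n\in K_{4R}(x_*)$ such that $B_n=B_\rad(x_n)$ satisfies $\|\phi\one_{B_n^c}\|_1=o(V^{1/2})$ and $\|\phi\one_{B_n^c}\|_2=o(1)$.
\item[(c)] $P_U^k(z,x)\le2\lambda_U^k\phi(z)\phi(x)+\lambda_-^k$ for all $z,x\in U$ and $k\ge0$.
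\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $x\in U\setminus K_{3R}(x_*)$ and $\xi=\xi_{K_R(x)}$. By \eqref{eq:alone}, $K_R(x)$ contains no deep site. The process $\lambda_U^{-t}\phi(S_t)\one_{\{t<\xi_U\}}$ is a martingale and $\phi\le1$, so
\[
\phi(x)\le\Ex^x[\lambda_*^{-\xi};\xi<\tau]+\lambda_*^{-t}\Pr^x(\xi\wedge\tau>t).
\]
Letting $t\to\infty$ and using \eqref{eq:nodeep} and Lemma~\ref{decay} gives the first bound. Since $\|\phi\|_\infty\ge|U|^{-1/2}$, the maximum of $\phi$ is attained in $K_{3R}(x_*)$. By (P2), each site of $\calC\cap K_{3L}(v)$ is joined to the maximizer by an open path of length at most $CL$, and this path lies in $U$. For neighbors $y,y'\in U$, the eigenvalue equation gives $\phi(y)\ge\phi(y')/(2d)$. The second bound follows.

(b) Let $E=\emp\cap K_{3R}(x_*)$. By (P5), $|E|\le(1+\eps)V$. By part (a) and Lemma~\ref{ground}(a), $\|\phi\one_{E^c}\|_1\le C\eps^4\|\phi\|_1$. In particular $\|\phi\|_1\le2|E|^{1/2}\le CV^{1/2}$. Lemma~\ref{ground}(b), with $\beta=1+\sqrt\eps$, now gives $\Omega$ with
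\[
|\Omega|=(1+o(1))V,\qquad|\Omega\triangle\bar E|=o(V),\qquad|\Omega|^{2/d}\mu_\Omega\le(1+o(1))\,\omega_d^{2/d}\mu .
\]
By (III), $|\Omega\triangle\mathbf B|=o(V)$ for a ball $\mathbf B$ of radius $(1+o(1))\rad$. Let $x_n$ be a site nearest to its center. Then $|E\triangle B_n|=o(V)$. In particular $B_n$ meets $E$, so $x_n\in K_{4R}(x_*)$. Since $\|\phi\|_\infty\le CV^{-1/2}$,
\[
\|\phi\one_{B_n^c}\|_1\le\|\phi\one_{E^c}\|_1+\|\phi\|_\infty|E\setminus B_n|=o(V^{1/2}),\qquad\|\phi\one_{B_n^c}\|_2^2\le\|\phi\|_\infty\|\phi\one_{B_n^c}\|_1=o(1).
\]

(c) Suppose that $P_U$ has an eigenfunction $\psi\perp\phi$ with eigenvalue $\alpha\ge\lambda_-$. Then $U$ has two disjoint subsets whose largest eigenvalues are at least $\lambda_-$. Indeed, if $\psi$ has constant sign, take the supports of $\phi$ and $\psi$. Otherwise take the supports of $\psi_+$ and $\psi_-$, and note that $P_U\psi_\pm\ge\alpha\psi_\pm$. Applying Corollary~\ref{deep} to both subsets contradicts (P6), since $U$ has diameter at most $6M$.

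So $\lambda_U$ is simple and all other eigenvalues are below $\lambda_-$. As $\Z^d$ is bipartite, the spectrum is symmetric, and the normalized eigenfunction for $-\lambda_U$ has absolute value $\phi$. The claim follows from the spectral decomposition of $P_U^k$.
\end{proof}

\section{Localization in the ball}\label{sec:loc}

We first consider a walk conditioned to stay in $U$. The following bound covers times near the end of the path as well as times in the bulk.

\begin{lemma}\label{marginal}
Let $z\in\calC\cap K_{3L}(v)$, let $n^{19/20}\le k\le m$, and let $B\subset\Z^d$ be finite. Then
\[
\Pr^z(S_k\notin B\mid\xi_U>m)\le CV^{-1/2}\big(\|\phi\one_{B^c}\|_1+|B|^{1/2}\|\phi\one_{B^c}\|_2\big)+e^{-L}.
\]
\end{lemma}
\begin{proof}
Let $f=P_U^{m-k}(\phi\one_{B^c})$. By the Markov property at time $k$, Lemmas~\ref{shape}(c) and~\ref{basic}(a), and the symmetry of $P_U$,
\[
\Pr^z(S_k\notin B,\ \xi_U>m)\le2\lambda_U^k\phi(z)\|f\|_1+|U|^{3/2}\lambda_-^k\lambda_U^{m-k}.
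\]
Outside $B$ we use $f\le\lambda_U^{m-k}\phi$, and on $B$ we use Cauchy--Schwarz. This gives
\[
\|f\|_1\le\lambda_U^{m-k}\big(\|\phi\one_{B^c}\|_1+|B|^{1/2}\|\phi\one_{B^c}\|_2\big).
\]
By Lemmas~\ref{basic}(a) and~\ref{ground}(a), $\Pr^z(\xi_U>m)\ge cV^{1/2}\lambda_U^m\phi(z)$. Divide by this bound. By Lemma~\ref{shape}(a), the term containing $\lambda_-^k$ contributes at most $e^{CL-ck\rad^{-2}}\le e^{-L}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ballthm} and~\ref{onecity}]
In a good environment, take $x_n$ from Lemma~\ref{shape}(b). At each choice of a set or a site above, take the first admissible one in a fixed order, so that $x_n$ is measurable. In other environments put $x_n=0$. In a good environment $|x_n|=(1+o(1))|v|\le Cn(\log n)^{-2/d}$. So it suffices to treat the times $t\in[(C_1+1)|v|,n]$.

By Proposition~\ref{coarse}, the disjoint events
\[
\{T_v=s,\ S_s=z,\ \tau>s,\ S_{[s,n]}\subset U\},\qquad s\le C_1|v|,\quad z\in\calC\cap K_{3L}(v),
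\]
have total $\Q$-probability $1-o(1)$. Given one of them, the walk after time $s$ has law $\Pr^z(\,\cdot\mid\xi_U>n-s)$. Since $t-s\ge|v|\ge n^{19/20}$, Lemma~\ref{marginal} applies with $k=t-s$ and $m=n-s$.

For $B=B_n$, its bound is $o(1)$ uniformly in $s,z,t$, by Lemma~\ref{shape}(b). This proves Theorem~\ref{ballthm}. For $B=K_{3R}(x_*)$, its bound is at most $e^{-cR}=o(1/n)$, by Lemma~\ref{shape}(a). A union bound over $t$ proves Theorem~\ref{onecity}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al97} K.~S. Alexander. Approximation of subadditive functions and convergence rates in limiting-shape results. \emph{Ann. Probab.} 25 (1997).
\bibitem{An95} P. Antal. Enlargement of obstacles for the simple random walk. \emph{Ann. Probab.} 23 (1995).
\bibitem{AP96} P. Antal and A. Pisztora. On the chemical distance for supercritical Bernoulli percolation. \emph{Ann. Probab.} 24 (1996).
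\bibitem{BK01} M. Biskup and W. K\"onig. Long-time tails in the parabolic Anderson model with bounded potential. \emph{Ann. Probab.} 29 (2001).
\bibitem{BDV15} L. Brasco, G. De Philippis and B. Velichkov. Faber--Krahn inequalities in sharp quantitative form. \emph{Duke Math. J.} 164 (2015). arXiv:1306.0392.
\bibitem{DFSX} J. Ding, R. Fukushima, R. Sun and C. Xu. Distribution of the random walk conditioned on survival among quenched Bernoulli obstacles. \emph{Ann. Probab.} 49 (2021). arXiv:1910.04449.
\bibitem{DX19} J. Ding and C. Xu. Poly-logarithmic localization for random walks among random obstacles. \emph{Ann. Probab.} 47 (2019). arXiv:1703.06922.
\bibitem{DX20} J. Ding and C. Xu. Localization for random walks among random obstacles in a single Euclidean ball. \emph{Comm. Math. Phys.} 375 (2020). arXiv:1807.08168.
\bibitem{DRS14} A. Drewitz, B. R\'ath and A. Sapozhnikov. On chemical distances and shape theorems in percolation models with long-range correlations. \emph{J. Math. Phys.} 55 (2014). arXiv:1212.2885.
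\bibitem{GM90} G.~R. Grimmett and J.~M. Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} 430 (1990).
\bibitem{KZ90} H. Kesten and Y. Zhang. The probability of a large finite cluster in supercritical Bernoulli percolation. \emph{Ann. Probab.} 18 (1990).
\bibitem{LL10} G.~F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.
\bibitem{Sh11} P. Shmerkin. Porosity, dimension, and local entropies: a survey. arXiv:1110.5682.
\bibitem{Sz95} A.-S. Sznitman. Crossing velocities and random lattice animals. \emph{Ann. Probab.} 23 (1995).
\bibitem{Sz98} A.-S. Sznitman. \emph{Brownian Motion, Obstacles and Random Media}. Springer, 1998.
\bibitem{Te07} R. Tessera. Volume of spheres in doubling metric measured spaces and in groups of polynomial growth. \emph{Bull. Soc. Math. France} 135 (2007).
\end{thebibliography}

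\end{document}
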